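\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\W}{{\mathcal W}}
\newcommand{\bi}{{\mathbf i}}
\newcommand{\bj}{{\mathbf j}}
\newcommand{\bk}{{\mathbf k}}

\begin{document}

\title{Magnetic Katok examples from a quaternionic square root}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Benedetti's theorem that magnetic systems on $S^2$ arbitrarily close to the round one can have a low energy level doubly covered by an irrational ellipsoid. The covering is given by a square root in the quaternions, and the metric and the magnetic form are found by completing a square.
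\end{abstract}

\maketitle

\section{Introduction}
Let $g$ be a Riemannian metric and $\sigma$ a two-form on $S^2$. The \textit{magnetic flow} of the pair $(g,\sigma)$ is the Hamiltonian flow on $T^*S^2$ of the kinetic energy $H_g(q,p):=\frac12|p|_g^2$ with respect to
\[
\omega_\sigma\,:=\ d\lambda-\pi^*\sigma\,.
\]
Here $\pi:T^*S^2\to S^2$ is the projection and $\lambda$ is the tautological $1$-form. The periodic orbits on a regular energy level $\Sigma$ are its \textit{closed characteristics}, that is, the closed leaves of the line field $\ker(\omega_\sigma|_\Sigma)$.

If $\sigma$ vanishes nowhere, each sufficiently low energy level carries either two or infinitely many periodic orbits \cite{Ben16a,HWZ98}. In \cite{Ben16b}, Benedetti showed that the first case occurs near the systems $(\bar g,s\bar\mu)$, where $\bar g$ has curvature $1$ and $\bar\mu$ is its area form. His examples are modelled on the ellipsoids
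\[
E_\alpha\,:=\ \big\{(1+\alpha)|z_1|^2+(1-\alpha)|z_2|^2=2\big\}\ \subset\ \C^2\,,\qquad 0\leq\alpha<1\,,
\]
with the contact form induced by $\lambda_{\C^2}:=\frac12\sum_m(x_m\,dy_m-y_m\,dx_m)$. We say that the double cover of a hypersurface $\Sigma\subset(T^*S^2,\omega_\sigma)$ is \textit{strictly contactomorphic to $E_\alpha$, with scale $\kappa$}, if there are a primitive $\tau$ of $\omega_\sigma|_\Sigma$ and a double covering $E_\alpha\to\Sigma$ which pulls $\tau$ back to $\kappa\lambda_{\C^2}$. The scale is a positive constant.

The aim of this note is a simple proof of the following result.

\begin{thm}[\cite{Ben16b}]\label{thm:main}
Let $s\geq0$ and let $(k_n)$ be any sequence of positive numbers tending to $0$. There are Riemannian metrics $g_n$ and $1$-forms $\beta_n$ on $S^2$, and irrational numbers $\alpha_n\in(0,1)$, with
\begin{equation}\label{eq:conv}
g_n\ \xrightarrow{\,C^\infty\,}\ \bar g\,,\qquad \beta_n\ \xrightarrow{\,C^\infty\,}\ 0\,,\qquad \alpha_n\ \longrightarrow\ 0\,,
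\end{equation}
for which $H_{g_n}^{-1}(k_n)\subset(T^*S^2,\omega_{s\bar\mu+d\beta_n})$ has double cover strictly contactomorphic to $E_{\alpha_n}$, with scale $2\sqrt{2k_n+s^2}$. On this level the magnetic flow of $(g_n,s\bar\mu+d\beta_n)$ has exactly two periodic orbits.
\end{thm}

\begin{rmk}\label{rmk:scale}
The scale is left implicit in \cite{Ben16b}, but the statement there has to be read with it. Indeed, for any sequences as in the theorem, the contact volume forces the scales to converge to $2s$. We check this in the Appendix, which is not used in the proofs.
\end{rmk}

The second theorem of \cite{Ben16b} will follow in a few more lines. Let $\W(S^2)$ be the set of smooth, non-negative, fibrewise strictly convex functions which are defined on a fibrewise star-shaped neighbourhood of the zero section and vanish precisely on the zero section.

\begin{thm}[\cite{Ben16b}]\label{thm:main2}
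Let $s>0$. There is $H_s\in\W(S^2)$ such that, for every small $k>0$, the level $H_s^{-1}(k)\subset(T^*S^2,\omega_{s\bar\mu})$ has double cover strictly contactomorphic to $E_k$, with scale $2(s+sk+k)$. If $k$ is irrational, this level carries exactly two periodic orbits.
\end{thm}

These examples descend from Katok's Finsler metrics with two closed geodesics \cite{Kat73,Zil83}, which Harris and Paternain related to ellipsoids \cite{HP08}. Benedetti reduces to their result by an equivariant symplectomorphism, built from two flows on $T^*S^2$. He then solves for a Finsler norm, makes it Riemannian by a fibrewise translation, and verifies positivity and convergence from the resulting formulae.

Albers, Geiges and Zehmisch \cite[Section 2]{AGZ18} found a simpler view of the first of these steps: on the double cover $S^3$ of the unit cotangent bundle, a change in the strength of the magnetic field is multiplication by a unit quaternion. Their theorem is a variant of Benedetti's. It uses a homogeneous symplectic form, which matches a multiple of the twisted form along the unit cotangent bundle, and the perturbed Hamiltonians in it are not required to be Riemannian.

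We take from \cite{AGZ18} the quaternionic coordinates and the idea of multiplying by a quaternion. We let this quaternion depend on $|p|$, choosing $\sqrt{s-|p|\bj}$. The dependence contributes nothing to the Liouville form, so one computation takes us from the twisted cotangent bundle directly to $\C^2$. To state the outcome, realise $(S^2,\bar g)$ as the unit sphere in $\R^3$, with $\bar\mu_q(v,w)=\langle q,v\times w\rangle$. Then
\[
T^*S^2=\big\{(q,p)\in\R^3\times\R^3\ \big|\ |q|=1,\ \langle q,p\rangle=0\big\}\,,\qquad\lambda=\langle p,dq\rangle\,.
\]
With $\bi:=(1,0,0)$, let
\[
R\,:=\ \sqrt{|p|^2+s^2}\,,\qquad \Omega\,:=\ \langle sq+q\times p,\bi\rangle
\]
be the length and the first component of Poincar\'e's angular momentum $sq+q\times p$. In particular, $|\Omega|\leq R$.

\begin{prp}\label{prp:cov}
For every $s\geq0$ there is a double covering
\[
P_s:\big\{z\in\C^2\ \big|\ |z|^2>s\big\}\ \longrightarrow\ \big\{(q,p)\in T^*S^2\ \big|\ p\neq0\big\}\,,
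\]
with deck transformation $z\mapsto-z$, such that
\[
P_s^*\omega_{s\bar\mu}=4\,d\lambda_{\C^2}\,,\qquad R\circ P_s=|z_1|^2+|z_2|^2\,,\qquad \Omega\circ P_s=|z_1|^2-|z_2|^2\,.
\]
\end{prp}

The existence of such a map is not new: it can be extracted from \cite{HP08,Ben16b}, and related models appear in \cite[Appendix A]{BR20} and \cite[Section 6]{Bim20}. Our contribution is the direct proof, given in Section \ref{sec:cov}.

In Section \ref{sec:lev} we deduce both theorems. The hypersurfaces $\{R+\alpha\Omega=c\}$ used there, the idea of translating them along the fibres, and the function $H_s$ are Benedetti's. For $s=0$ the translation is the familiar passage from Zermelo navigation to a magnetic flow \cite{GHWW09}. The simplification in this step is to fix the energy first and to perturb a fibrewise quadratic polynomial in $\alpha$. Positivity and convergence then hold by continuity, and the metric never has to be computed.

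\section{The family of double coverings}\label{sec:cov}
We begin by fixing notation. We identify $\R^3$ with the span of $\bi,\bj,\bk$ in the quaternions $\HH$, and $\C^2$ with $\HH$ through $z=z_1+\bj z_2$. The complex structure is then right multiplication by $\bi$, so that $\lambda_{\C^2}=\frac12\langle z\bi,dz\rangle$. The Euclidean product of $\HH$ satisfies $\langle xy,w\rangle=\langle y,\bar xw\rangle=\langle x,w\bar y\rangle$. On the group $S^3$ of unit quaternions we write
\[
\xi\,:=\ \bar u\,du\ =\ \xi_1\bi+\xi_2\bj+\xi_3\bk\,.
\]
Thus $du=u\xi$ and $d\bar u=-\xi\bar u$. Hence $d\xi=-\xi\wedge\xi$, and the $\bi$-component of this identity reads $d\xi_1=-2\,\xi_2\wedge\xi_3$.

\begin{proof}[Proof of Proposition \ref{prp:cov}]
For $r>0$, let $a=a(r)$ be the square root of $s-r\bj$ with positive real part in the field $\R+\R\bj\cong\C$. It is a smooth function of $r$. On $(0,+\infty)\times S^3$ define
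\[
F(r,u)\,:=\ (q,p)\,=\,\big(u\bi\bar u,\ r\,u\bj\bar u\big)\,,\qquad G(r,u)\,:=\ z\,=\,u\,a(r)\,.
\]
Conjugation by unit quaternions is the double covering $S^3\to SO(3)$. Therefore $F$ is a double covering of $\{p\neq0\}$ with deck transformation $u\mapsto-u$. Next,
\begin{equation}\label{eq:R}
|z|^2\ =\ |a^2|\ =\ \sqrt{r^2+s^2}\ =\ R(q,p)\,.
\end{equation}
So $G$ is a diffeomorphism onto $\{|z|^2>s\}$, with inverse given by $r=\sqrt{|z|^4-s^2}$ and $u=z\,a(r)^{-1}$. It follows that $P_s:=F\circ G^{-1}$ is a double covering with deck transformation $z\mapsto-z$, and \eqref{eq:R} is the formula for $R\circ P_s$.

We now compare the symplectic forms. We have
\[
dq\ =\ u(\xi\bi-\bi\xi)\bar u\ =\ 2\xi_3\,u\bj\bar u-2\xi_2\,u\bk\bar u\,,
\]
and $(u\bj\bar u,u\bk\bar u)$ is a positive orthonormal basis of $T_qS^2$. Hence $F^*\lambda=2r\xi_3$ and $F^*\pi^*\bar\mu=4\,\xi_2\wedge\xi_3=-2\,d\xi_1$, which gives
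\begin{equation}\label{eq:F}
F^*\omega_{s\bar\mu}\ =\ 2\,d(s\xi_1+r\xi_3)\,.
\end{equation}
On the other hand, $\bi\bar a=a\bi$ because $\bi$ anticommutes with $\bj$. Thus
\begin{equation}\label{eq:a}
a\bi\bar a\ =\ a^2\bi\ =\ s\bi+r\bk\,.
\end{equation}
Moreover, $a\bi\in\R\bi+\R\bk$ is orthogonal to $da$, which takes values in $\R+\R\bj$. Therefore
\[
2\,G^*\lambda_{\C^2}\ =\ \langle ua\bi,\,u\xi a+u\,da\rangle\ =\ \langle a\bi\bar a,\xi\rangle+\langle a\bi,da\rangle\ =\ s\xi_1+r\xi_3\,.
\]
Together with \eqref{eq:F}, this shows that $P_s^*\omega_{s\bar\mu}=4\,d\lambda_{\C^2}$.

Finally, conjugating \eqref{eq:a} by $u$ gives $z\bi\bar z=sq+q\times p$, whence
\[
\Omega(q,p)\ =\ \langle z\bi,\bi z\rangle\ =\ \langle z_1\bi+\bj z_2\bi,\ z_1\bi-\bj z_2\bi\rangle\ =\ |z_1|^2-|z_2|^2\,.\qedhere
\]
\end{proof}

\section{The construction of the energy levels}\label{sec:lev}
Fix $s\geq0$. For $0\leq\alpha<1$ and $c>0$ we set
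\[
\Sigma_{\alpha,c}\,:=\ \{R+\alpha\Omega=c\}\ \subset\ (T^*S^2,\omega_{s\bar\mu})\,.
\]

\begin{cor}\label{cor:ell}
If $c>s(1+\alpha)$, the double cover of $\Sigma_{\alpha,c}$ is strictly contactomorphic to $E_\alpha$, with scale $2c$. If moreover $\alpha$ is irrational, $\Sigma_{\alpha,c}$ has exactly two closed characteristics.
\end{cor}

\begin{proof}
The inequality $c>s(1+\alpha)$ implies that $\Sigma_{\alpha,c}$ misses the zero section, and that the ellipsoid
\[
\sqrt{c/2}\;E_\alpha\ =\ \big\{(1+\alpha)|z_1|^2+(1-\alpha)|z_2|^2=c\big\}
\]
lies in $\{|z|^2>s\}$. By Proposition \ref{prp:cov}, this ellipsoid is $P_s^{-1}(\Sigma_{\alpha,c})$. Hence $z\mapsto P_s(\sqrt{c/2}\,z)$ is a double covering $E_\alpha\to\Sigma_{\alpha,c}$ which pulls $\omega_{s\bar\mu}$ back to $2c\,d\lambda_{\C^2}$. The form $2c\lambda_{\C^2}$ is invariant under $z\mapsto-z$, so it descends to the required primitive $\tau$.

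The characteristics of $E_\alpha$ are the curves $t\mapsto(e^{i(1+\alpha)t}z_1,e^{i(1-\alpha)t}z_2)$. For irrational $\alpha$, the only closed ones are the circles $\{z_1=0\}$ and $\{z_2=0\}$. Each is invariant under $z\mapsto-z$, so their images are distinct. These images are all the closed characteristics of $\Sigma_{\alpha,c}$, since closed leaves lift to closed leaves under a finite covering.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $k>0$ and put $c:=\sqrt{2k+s^2}$. Then $c>s(1+\alpha)$ for all small $\alpha\geq0$. Consider
\[
Q_\alpha\,:=\ (R+\alpha\Omega-c)(R-\alpha\Omega+c)\ =\ |p|^2+s^2-(c-\alpha\Omega)^2\,.
\]
The second factor is positive because $|\Omega|\leq R$. Hence $\Sigma_{\alpha,c}=\{Q_\alpha=0\}$.

Since $\Omega$ is affine in $p$, the function $Q_\alpha$ is a quadratic polynomial on each fibre, with coefficients smooth in $(\alpha,q)$, and $Q_0=|p|^2-2k$. By compactness of $S^2$, its quadratic part $\langle A_\alpha(q)p,p\rangle$ is positive definite for small $\alpha$. We can therefore complete the square:
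\[
Q_\alpha\ =\ \big\langle A_\alpha(p+\beta_\alpha),\,p+\beta_\alpha\big\rangle-f_\alpha\,.
\]
The symmetric endomorphism $A_\alpha$, the $1$-form $\beta_\alpha$ and the function $f_\alpha$ on $S^2$ are smooth in $(\alpha,q)$, and $(A_0,\beta_0,f_0)=(\mathrm{Id},0,2k)$. In particular $f_\alpha>0$ for small $\alpha$, and
\[
H_{g_\alpha}(q,p)\,:=\ \frac{k}{f_\alpha(q)}\,\big\langle A_\alpha(q)p,p\big\rangle
\]
defines a smooth family of Riemannian metrics $g_\alpha$ with $g_0=\bar g$.

The translation $T(q,p):=(q,p+\beta_\alpha(q))$ maps $\Sigma_{\alpha,c}$ onto $H_{g_\alpha}^{-1}(k)$. It satisfies $T^*\lambda=\lambda+\pi^*\beta_\alpha$, and so $T^*\omega_{s\bar\mu+d\beta_\alpha}=\omega_{s\bar\mu}$. Thus, for small $\alpha$, both conclusions of Corollary \ref{cor:ell} hold for $H_{g_\alpha}^{-1}(k)\subset(T^*S^2,\omega_{s\bar\mu+d\beta_\alpha})$.

Now apply this with $k=k_n$. Choose an irrational $\alpha_n\in(0,1/n)$ so small that the construction works and the resulting pair, which we call $(g_n,\beta_n)$, lies within $1/n$ of $(\bar g,0)$ in the $C^n$-norm. Then \eqref{eq:conv} holds.
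\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main2}]
As $s>0$, the function $R$ is smooth. On $\{R<1+s\}$ we have $1+s-\Omega>0$, and we define
\[
H_s\,:=\ \frac{R-s}{1+s-\Omega}\,.
\]
This function is non-negative and vanishes precisely on the zero section. There its fibrewise Hessian is $s^{-1}(1+s-\Omega)^{-1}\,\mathrm{Id}$, which is positive definite. Hence its restriction to a small disc bundle $U=\{|p|<\delta\}$ belongs to $\W(S^2)$, and by convexity its positive values are regular.

The equation $H_s=k$ is equivalent to $R+k\Omega=c$, where $c:=s(1+k)+k$. On $\Sigma_{k,c}$ we have $R\leq c/(1-k)$, and this bound tends to $s$ as $k\to0$. For small $k>0$ we conclude that $\Sigma_{k,c}\subset U$, so that $H_s^{-1}(k)=\Sigma_{k,c}$. Since $c>s(1+k)$, Corollary \ref{cor:ell} applies.
\end{proof}

\section*{Appendix}
Here we justify Remark \ref{rmk:scale}. Suppose that $k_n\to0$, that \eqref{eq:conv} holds, and that the double cover of $H_{g_n}^{-1}(k_n)\subset(T^*S^2,\omega_{s\bar\mu+d\beta_n})$ is strictly contactomorphic to $E_{\alpha_n}$ with some scale $\kappa_n$. We claim that $\kappa_n\to2s$.

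By Stokes' theorem, the number $|\int\tau\wedge d\tau|$ is the same for all primitives $\tau$ of $\omega_{s\bar\mu+d\beta_n}$ on the level. Twice this number equals $\kappa_n^2V(\alpha_n)$, where
\[
V(\alpha)\,:=\ \Big|\int_{E_\alpha}\lambda_{\C^2}\wedge d\lambda_{\C^2}\Big|
\]
is positive and continuous in $\alpha$. We compute it again with the double covering
\[
S^3\ni u\ \longmapsto\ F\big(r_n(u),u\big)\,,\qquad r_n(u)\,:=\ \sqrt{k_n/H_{g_n}(F(1,u))}\,.
\]
By \eqref{eq:F}, the pull-back of $\omega_{s\bar\mu+d\beta_n}$ has the primitive $2s\xi_1+2r_n\xi_3-q^*\beta_n$, which converges to $2s\xi_1$ in $C^\infty$. Moreover, $\xi_1$ is the pull-back of $\lambda_{\C^2}$ under the diffeomorphism $S^3\to E_0$, $u\mapsto\sqrt2\,u$. Hence $\kappa_n^2V(\alpha_n)\to4s^2V(0)$, and the claim follows.

\end{document}
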